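\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Cliques Minimize Ising Magnetization]{Cliques Minimize the Magnetization of Ferromagnetic Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Curie--Weiss model on $d+1$ spins is the least ordered Ising ferromagnet of minimum degree $d$. At every temperature and in every positive field, each vertex of a graph of minimum degree $d$ has magnetization at least that of the clique $K_{d+1}$, with equality only if its component is that clique. The clique also has the smallest zero-field susceptibility and the largest first Lee--Yang zero. This strengthens the Ising case of the theorem of Sah, Sawhney, Stoner and Zhao that cliques maximize ferromagnetic partition functions of regular graphs. The bounds extend to weighted interactions, where they give sharp constants for mean-field type models without spectral assumptions, and they have bipartite counterparts.
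\end{abstract}

\maketitle

\section{Introduction}

Consider spins $\bX=(X_1,\ldots,X_n)^\top$ drawn from the ferromagnetic Ising measure
\begin{equation}\label{eq:model}
\mathbb{P}_{\beta,\bQ,\mu}(\bX=\bx)=\frac{1}{Z(\beta,\bQ,\mu)}\exp\Big(\frac{\beta}{2}\bx^\top\bQ\bx+\mu\sum_{i=1}^n x_i\Big),\qquad \bx\in\{\pm1\}^n .
\end{equation}
Here $\beta>0$ is the inverse temperature, $\mu\ge0$ is a uniform external field, and $\bQ$ is a symmetric matrix with nonnegative entries and zero diagonal. The leading example is the adjacency matrix of a simple graph. Three standard measures of how readily the spins align are the magnetization, the zero-field susceptibility and the first Lee--Yang zero:
\begin{gather*}
m_i(\beta,\bQ,\mu):=\E_{\beta,\bQ,\mu}X_i,\qquad \chi_i(\beta,\bQ):=\sum_{j=1}^n\E_{\beta,\bQ,0}X_iX_j,\\
t(\beta,\bQ):=\min\{t>0: Z(\beta,\bQ,\ii t)=0\}.
\end{gather*}
Stronger interactions raise the first two and lower the third. We ask which interaction is the least ordered one when every spin is required to have $d$ neighbours. For an integer $d\ge1$ we express this requirement as
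\begin{equation}\label{eq:degree}
\sum_{j=1}^n\min\{\bQ_{ij},1\}\ge d\qquad\text{for all } i .
\end{equation}
For an adjacency matrix, \eqref{eq:degree} says that the minimum degree is at least $d$.

Extremal questions of this kind have been studied extensively for regular graphs; see the survey \cite{Zhao}. For the Ising free energy per site both extremes are known. The infimum over $d$-regular graphs is the Bethe value of the $d$-regular tree \cite{Ruozzi,DM}, and Sah, Sawhney, Stoner and Zhao \cite{SSSZ} proved that the maximum is attained by the clique $K_{d+1}$. A finer problem is to optimize the derivative of the free energy in the field, which combinatorialists call the occupancy fraction. Bounds on it integrate to bounds on the free energy, but cannot be recovered from them. Sharp bounds are known for independent sets and matchings \cite{DJPR}, for the Widom--Rowlinson model \cite{CPT}, and in part for the antiferromagnetic Ising model on cubic graphs \cite{DL}. For the Ising ferromagnet, the magnetization is at most that of the tree \cite{Krinsky,CDKP}, and Carlson, Davies, Kolla and Perkins \cite{CDKP} used this to locate the computational threshold at fixed magnetization. Trees also determine how small the first Lee--Yang zero can be \cite{PR}.

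To our knowledge the opposite extreme has remained undetermined for all three quantities. The closest result is due to Watanabe \cite{Watanabe}. He proves that magnetization and susceptibility do not decrease on passing to a covering graph, and that the first zero does not increase for several classes of covers. This compares $K_{d+1}$ with the graphs that cover it, which are very special: they must have $-1$ as an eigenvalue of multiplicity at least $d$. Other comparisons with the Curie--Weiss model are asymptotic in the degree \cite{BM,DebM}, and those reaching the scale of fluctuations assume spectral conditions at critical and low temperatures.

We determine this extreme for every degree, temperature and field.
\begin{enumerate}
\item[(i)] Under \eqref{eq:degree}, the clique $K_{d+1}$ minimizes the magnetization and the susceptibility at each vertex (Theorem \ref{thm:real}) and maximizes the first Lee--Yang zero (Theorem \ref{thm:zero}). It is the only connected graph that does so.
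\item[(ii)] For mean-field type interactions this yields lower bounds with sharp constants at high, critical and low temperature (Theorem \ref{thm:mf}).
\item[(iii)] Among bipartite interactions, complete bipartite graphs are extremal in the same sense (Theorem \ref{thm:bip}).
\end{enumerate}

Section \ref{sec:degree} contains the results under \eqref{eq:degree} and Section \ref{sec:bip} the bipartite ones. Section \ref{sec:disc} describes limitations and open questions. The proofs are in Section \ref{sec:proofs}.

\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$ and $\ii=\sqrt{-1}$, and $\Arg$ is the principal argument. The adjacency matrices of $K_{d+1}$ and $K_{a,b}$ are $\bK_{d+1}$ and $\bK_{a,b}$. For $\bK_{d+1}$, which gives the Curie--Weiss model, we drop the vertex index from $m_i$ and $\chi_i$. Connectivity always refers to the graph of pairs with positive interaction. The function $Z(\beta,\bQ,\cdot)$ is entire and even, and it is real on the imaginary axis.

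\section{Interactions of Given Minimum Degree}\label{sec:degree}

We first treat real fields, then imaginary fields, and then let the degree grow.

\subsection{Real Fields}

\begin{theorem}\label{thm:real}
Suppose that $\bQ$ satisfies \eqref{eq:degree}. Then for all $\beta>0$, $\mu\ge0$ and $i\in[n]$,
\[
m_i(\beta,\bQ,\mu)\ge m(\beta,\bK_{d+1},\mu),\qquad \chi_i(\beta,\bQ)\ge\chi(\beta,\bK_{d+1}).
\]
If $\bQ$ is the adjacency matrix of a graph and $\mu>0$, then both inequalities are strict unless the component of $i$ is $K_{d+1}$.
\end{theorem}

Both features of condition \eqref{eq:degree} are needed. Without the truncation at $1$, a single edge of weight $d$ would qualify, and its magnetization is below $\tanh 2\mu$ for every $\beta$. A bound on the average degree would not control even the average magnetization, as a large clique together with many isolated vertices shows.

The theorem does not come from a comparison of individual correlations. At high temperature, adjacent spins are \emph{more} correlated in a clique than in a graph of the same degree and large girth. The proof instead starts from the usual exploration coupling of two percolation clusters, as in Benjamini and Schramm \cite{BS}, with the correspondence between the two graphs chosen during the exploration. Proposition \ref{prop:compare} turns any such exploration into an identity for Ising partition functions. Its basic step is a one-edge form of the switching lemma for random currents \cite{GHS,Aizenman}. A random current coupling of two different graphs, the torus and $\mathbb{Z}^d$, appears in \cite{LPS}.

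Integration in the field gives the following.

\begin{corollary}\label{cor:free}
Under \eqref{eq:degree}, the function
\[
\Delta(\mu):=\frac1n\log Z(\beta,\bQ,\mu)-\frac1{d+1}\log Z(\beta,\bK_{d+1},\mu)
\]
is nondecreasing on $[0,\infty)$. If $\bQ$ is the adjacency matrix of a $d$-regular graph, then $\Delta(\mu)\le0$.
\end{corollary}

The last assertion is the Ising case, for regular graphs, of the clique theorem of \cite{SSSZ}; the monotonicity is the new content. On $d$-regular graphs, a ferromagnetic two-spin system with positive weights is an Ising model in a uniform field, so both statements cover all such systems. There is also a statistical reading. The Kullback--Leibler divergence $D(\mathbb{P}_{\beta,\bQ,0}\,\|\,\mathbb{P}_{\beta,\bQ,\mu})$ equals $\log Z(\beta,\bQ,\mu)-\log Z(\beta,\bQ,0)$. Thus $\Delta(\mu)\ge\Delta(0)$ says that disjoint cliques carry the least information per site about the presence of a uniform field.

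\subsection{Imaginary Fields}

By the Lee--Yang theorem \cite{LY}, $t(\beta,\bQ)$ is the radius of convergence of the free energy as a power series in $\mu$. Inequalities at real fields do not control this radius, but the clique is again extremal.

\begin{theorem}\label{thm:zero}
Suppose that $\bQ$ satisfies \eqref{eq:degree}. Then $t(\beta,\bQ)\le t(\beta,\bK_{d+1})$ for all $\beta>0$. If $\bQ$ is the adjacency matrix of a graph, equality holds if and only if every component is $K_{d+1}$.
\end{theorem}

At imaginary fields the terms of our identity have no sign. We compare their complex arguments instead, using the Lee--Yang theorem to show that the argument of each sum lies between those of its two summands. This step is in the spirit of the interlacing families of Marcus, Spielman and Srivastava \cite{MSS}.

\subsection{Mean-Field Scaling}

Let $\mathcal{M}_d$ be the class of matrices $\bQ$, of any size, whose entries are at most $1/d$ and whose row sums are at least $1$. It contains the adjacency matrix of every $d$-regular graph divided by $d$. Let $m_*(\beta,d,\mu)$ and $\chi_*(\beta,d)$ be the infima of $m_i(\beta,\bQ,\mu)$ and $\chi_i(\beta,\bQ)$ over all $\bQ\in\mathcal{M}_d$ and all $i$.

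\begin{theorem}\label{thm:mf}
Fix $\beta>0$ and $h\ge 0$, and let $d\to\infty$.
\begin{enumerate}
\item[(a)] If $\beta<1$, then $\chi_*(\beta,d)\to(1-\beta)^{-1}$.
\item[(b)] If $\beta=1$, then
\[
\frac{\chi_*(1,d)}{\sqrt d}\to\sqrt{12}\,\frac{\Gamma(3/4)}{\Gamma(1/4)},\qquad
d^{1/4}\,m_*(1,d,hd^{-3/4})\to\frac{\int_{\mathbb R} y\,e^{hy-y^4/12}\,dy}{\int_{\mathbb R} e^{hy-y^4/12}\,dy}.
\]
\item[(c)] If $\beta>1$ and $m_\beta>0$ solves $m_\beta=\tanh(\beta m_\beta)$, then
\[
\frac{\chi_*(\beta,d)}{d}\to m_\beta^2,\qquad m_*(\beta,d,h/d)\to m_\beta\tanh(hm_\beta).
\]
\end{enumerate}
\end{theorem}

These constants are the classical ones of the Curie--Weiss model \cite{SG,EN}. What the theorem adds is that no matrix in $\mathcal{M}_d$ falls below them at any vertex, whatever its size and spectrum.

\section{Bipartite Interactions}\label{sec:bip}

Now let $[n]=W_1\cup W_2$ be a partition such that $\bQ_{ij}=0$ whenever $i$ and $j$ lie in the same part. For integers $d_1,d_2\ge1$ assume that
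\begin{equation}\label{eq:bidegree}
\sum_{j=1}^n\min\{\bQ_{ij},1\}\ge d_k\qquad\text{for all } i\in W_k,\ k=1,2.
\end{equation}
The reference graph is $K_{d_2,d_1}$, with parts $V_1,V_2$ of sizes $d_2,d_1$, so that vertices of $V_k$ have degree $d_k$.

\begin{theorem}\label{thm:bip}
Assume \eqref{eq:bidegree}, and let $i\in W_k$ and $o\in V_k$. Then for all $\beta>0$ and $\mu\ge0$,
\begin{gather*}
m_i(\beta,\bQ,\mu)\ge m_o(\beta,\bK_{d_2,d_1},\mu),\qquad \chi_i(\beta,\bQ)\ge\chi_o(\beta,\bK_{d_2,d_1}),\\
t(\beta,\bQ)\le t(\beta,\bK_{d_2,d_1}).
\end{gather*}
If $\bQ$ is the adjacency matrix of a graph and $\mu>0$, all three inequalities are strict unless the component of $i$ is $K_{d_2,d_1}$.
\end{theorem}

In particular, $K_{d,d}$ is the unique connected minimizer of the magnetization among $d$-regular bipartite graphs.

\section{Discussions}\label{sec:disc}

Together with the tree bound of \cite{Krinsky,CDKP}, which graphs of large girth approach \cite{DM}, Theorem \ref{thm:real} identifies both extremes of the magnetization of $d$-regular graphs.

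The partition function inequality of \cite{SSSZ} holds for all ferromagnetic Potts models, but Theorem \ref{thm:real} does not. For the $q$-state model on a cycle of length $n$, the normalized correlation at distance $k$ is
\[
\frac{\theta^k+\theta^{n-k}+(q-2)\theta^n}{1+(q-1)\theta^n},
\]
where $\theta\in(0,1)$ is the ratio of the eigenvalues of the transfer matrix. Up to $O(\theta^4)$, the susceptibility is therefore $1+2\theta+2\theta^2+2(q-2)\theta^3$ for the triangle and $1+2\theta+2\theta^2+2\theta^3$ for longer cycles. So the clique is not the minimizer when $q\ge4$ and $\theta$ is small.

We leave two questions open. By \cite{SSSZ}, $K_{d,d}$ maximizes the free energy among triangle-free $d$-regular graphs, and we do not know whether Theorem \ref{thm:bip} extends to that class. We also do not know whether disjoint cliques maximize the partition function of a regular graph at each fixed value of $\sum_i x_i$.

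\section{Proofs of Main Results}\label{sec:proofs}

All the theorems follow from one comparison principle, which we prove first. Two lemmas on zeros that it uses are in Section \ref{sec:lemmas}.

\subsection{Technical Preparations}\label{sec:prep}

From now on we absorb $\beta$ into the couplings. A \emph{ferromagnet} $G=(W,J)$ is a finite set $W$ with a coupling $J_{ww'}\ge0$ on each unordered pair of distinct vertices. Its restriction to $U\subset W$ is $G[U]$. For $z\in\mathbb{C}$ put
\[
Z_G(z)=\sum_{\tau\in\{\pm1\}^W}\exp\Big(\sum_{\{w,w'\}}J_{ww'}\tau_w\tau_{w'}+z\sum_{w}\tau_w\Big),
\]
with $Z_G=1$ if $W$ is empty. Let $Z^x_G(z)$ be the same sum restricted to $\tau_x=1$. Flipping all spins shows that the sum restricted to $\tau_x=-1$ is $Z^x_G(-z)$. We write $m^G_x(\mu)$, $\chi^G_x$ and $t_G$ for the three quantities of interest. Note that $m^G_x(0)=0$ and that $\chi^G_x$ is the derivative of $m^G_x$ at $0$.

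We need a slightly larger class of weights. An \emph{extended ferromagnet} on a finite set $U$, with root $r\in U$ and fields $z_j\in\mathbb{C}$, is given by numbers $b_{jk}\in[0,\infty)$. Its \emph{pinned sum} is
\begin{equation}\label{eq:pinned}
\sum_{\sigma\in\{\pm1\}^U:\ \sigma_r=1}\ \prod_{\{j,k\}}(1+b_{jk}\sigma_j\sigma_k)\ \exp\Big(\sum_j z_j\sigma_j\Big).
\end{equation}
Its components are those of the graph $\{b_{jk}>0\}$. Up to positive constants, the factor $e^{J\sigma_j\sigma_k}$ has this form with $b=\tanh J$, and for $\delta>0$ the factor $e^{2\delta\sigma_j\sigma_k}-1$ has it with $b=\coth\delta$. So does a product of such factors on the same pair. A monomial in the spins sums to $0$ or $2^{|U|}$ over $\{\pm1\}^U$. At zero field the pinned sum is half of the unrestricted sum, and so it is positive.

\medskip
\noindent\textbf{Pairing schemes.}
Let $H=(V,I)$ and $G=(W,J)$ be ferromagnets with roots $o\in V$ and $x\in W$. A \emph{state} $s$ consists of a set $A\subset V$ containing $o$, an injection $\varphi:A\to W$ with $\varphi(o)=x$, residual couplings $I^s$ and $J^s$, and the list of moves made so far. In the initial state $A=\{o\}$, $I^s=I$ and $J^s=J$. A \emph{move} is a quadruple $(u,v,w,\delta)$ with
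\[
u\in A,\qquad v\in V\setminus A,\qquad w\in W\setminus\varphi(A),\qquad 0<\delta\le\min\{I^s_{uv},J^s_{\varphi(u)w}\}.
\]
It subtracts $\delta$ from both $I^s_{uv}$ and $J^s_{\varphi(u)w}$, and it has two outcomes. In the state $s_0$ (\emph{failure}), $A$ and $\varphi$ are unchanged. In the state $s_1$ (\emph{success}), $v$ is added to $A$ and $\varphi(v)=w$.

A \emph{pairing scheme} from $(H,o)$ to $(G,x)$ is a finite binary tree of states, rooted at the initial state, with two properties. The children of each internal state are the two outcomes of one move, and every leaf $s$ satisfies
\begin{equation}\label{eq:leaf}
I^s_{uv}=0\qquad\text{for all }u\in A,\ v\notin A .
\end{equation}
A leaf is \emph{open} if $J^s_{\varphi(u)w}>0$ for some $u\in A$ and $w\notin\varphi(A)$. The map $\varphi$ may differ from one branch to another, and it need not preserve adjacency.

\begin{prop}\label{prop:compare}
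Let $G$ and $H$ be connected ferromagnets, and suppose there is a pairing scheme from $(H,o)$ to $(G,x)$. Then for all $\mu>0$,
\[
m^G_x(\mu)\ge m^H_o(\mu),\qquad \chi^G_x\ge\chi^H_o,\qquad t_G\le t_H .
\]
If some leaf is open, all three inequalities are strict.
\end{prop}

\begin{proof}
\emph{Step 1: an additive function on the tree.}
For a state $s$ and configurations $\sigma\in\{\pm1\}^V$, $\tau\in\{\pm1\}^W$, define
\begin{multline*}
\omega_s(\sigma,\tau)=\one\{\sigma_o=1\}\prod_{v\in A}\one\{\tau_{\varphi(v)}=\sigma_v\}
\prod_{\substack{(u,v,w,\delta)\\ \text{successful}}}\big(e^{2\delta\sigma_u\sigma_v}-1\big)\\
\times\exp\Big(\sum_{\{v,v'\}}I^s_{vv'}\sigma_v\sigma_{v'}+\sum_{\{w,w'\}}J^s_{ww'}\tau_w\tau_{w'}\Big),
\end{multline*}
and give the two systems opposite fields:
\[
\Phi_s(z)=\sum_{\sigma,\tau}\omega_s(\sigma,\tau)\exp\Big(z\sum_{w\in W}\tau_w-z\sum_{v\in V}\sigma_v\Big).
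\]
At the initial state,
\begin{equation}\label{eq:init}
\Phi_{\rm init}(z)=Z^x_G(z)\,Z^o_H(-z).
\end{equation}
Let $(u,v,w,\delta)$ be the move at an internal state $s$. Since $\tau_{\varphi(u)}=\sigma_u$ on the support of $\omega_s$, we have
\[
\omega_s=\omega_{s_0}\,e^{\delta\sigma_u(\sigma_v+\tau_w)},\qquad
\omega_{s_1}=\omega_{s_0}\,\one\{\tau_w=\sigma_v\}\big(e^{2\delta\sigma_u\sigma_v}-1\big).
\]
Checking the two cases $\tau_w=\pm\sigma_v$ gives $\omega_s=\omega_{s_0}+\omega_{s_1}$. Hence
\begin{equation}\label{eq:add}
\Phi_s=\Phi_{s_0}+\Phi_{s_1}.
\end{equation}

\emph{Step 2: the structure of $\Phi_s$.}
In the disjoint union of $V$ and $W$, merge $v$ with $\varphi(v)$ for every $v\in A$. Then $\Phi_s(z)$ is a positive constant times the pinned sum of an extended ferromagnet rooted at the merged vertex $o=x$. The field is $-z$ on $V\setminus A$ and $z$ on $W\setminus\varphi(A)$. On the merged vertices the two fields cancel.

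The successful moves join all merged vertices to the root. No pair joins $V\setminus A$ to $W\setminus\varphi(A)$, and no move has changed a coupling inside either set. Therefore every component not containing the root is a restriction $H[U]$ with $U\subset V\setminus A$, or a restriction $G[U]$ with $U\subset W\setminus\varphi(A)$. It contributes the factor $Z_{H[U]}(z)$ or $Z_{G[U]}(z)$, as these functions are even.

\emph{Step 3: real fields.}
At a leaf, \eqref{eq:leaf} gives $\Phi_s(z)=Z_{H[V\setminus A]}(z)R_s(z)$, where
\[
R_s(z)=c_s\sum_{\tau:\ \tau_x=1}\ \prod_{\{w,w'\}}(1+b_{ww'}\tau_w\tau_{w'})\ \exp\Big(z\sum_{w\notin\varphi(A)}\tau_w\Big)
\]
for some $c_s>0$ and $b_{ww'}\ge0$. By spin flip,
\[
R_s(\mu)-R_s(-\mu)=c_s\sum_{\tau\in\{\pm1\}^W}\tau_x\prod_{\{w,w'\}}(1+b_{ww'}\tau_w\tau_{w'})\ \exp\Big(\mu\sum_{w\notin\varphi(A)}\tau_w\Big).
\]
Expanding into monomials shows that this is a power series in $\mu$ with nonnegative coefficients. If the leaf is open, a path of pairs with $b>0$ joins $x$ to some $w\notin\varphi(A)$. The product of $\tau_x$, the monomials of this path and $\tau_w$ equals $1$, so the coefficient of $\mu$ is then positive.

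Summing \eqref{eq:add} over the tree and using \eqref{eq:init}, we obtain
\begin{align*}
\tfrac12 Z_G(\mu)Z_H(\mu)\big(m^G_x(\mu)-m^H_o(\mu)\big)
&=\Phi_{\rm init}(\mu)-\Phi_{\rm init}(-\mu)\\
&=\sum_{\text{leaves }s}Z_{H[V\setminus A]}(\mu)\big(R_s(\mu)-R_s(-\mu)\big).
\end{align*}
This proves the claims on the magnetization. Dividing by $\mu$ and letting $\mu\downarrow0$ proves those on the susceptibility.

\emph{Step 4: nonvanishing at imaginary fields.}
Put $T=t_H$. If $t_G<T$ there is nothing left to prove, so assume $t_G\ge T$. By Lemma \ref{lem:strict}, the restrictions of $G$ and $H$ to proper subsets have positive partition function at $z=\ii t$ for all $t\in[0,T]$. Step 2 and Lemma \ref{lem:LY}(a), applied to the component of the root, then give $\Phi_s(\ii t)\neq0$ for all states $s$ and all $t\in[0,T]$.

We claim that at every internal state, moreover,
\begin{equation}\label{eq:pencil}
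\Phi_{s_0}(\ii t)+\lambda\,\Phi_{s_1}(\ii t)\ne0\qquad\text{for all }\lambda>0,\ t\in[0,T].
\end{equation}
Set $\gamma=\lambda(\cosh2\delta-1)/2$ and $\kappa=\lambda\sinh(2\delta)/2$. Writing $\one\{\tau_w=\sigma_v\}=(1+\sigma_v\tau_w)/2$, we get
\[
\omega_{s_0}+\lambda\omega_{s_1}=\omega_{s_0}\big(1+\gamma+\gamma\sigma_v\tau_w+\kappa\sigma_u(\sigma_v+\tau_w)\big).
\]
With $b=\sqrt{\gamma/(1+\gamma)}$ and $a=\kappa/((1+\gamma)b)$, the last bracket equals
\[
\frac{1+\gamma}{2}\sum_{\xi=\pm1}(1+a\,\sigma_u\xi)(1+b\,\sigma_v\xi)(1+b\,\tau_w\xi).
\]
So $\Phi_{s_0}+\lambda\Phi_{s_1}$ is again a positive multiple of a pinned sum. Its extended ferromagnet is that of $s_0$ with one extra spin $\xi$, which has zero field and is joined to $u$, $v$ and $w$. The new spin lies in the component of the root, because $u$ does. The other components are thus among those described in Step 2, and \eqref{eq:pencil} follows from the same two lemmas.

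\emph{Step 5: comparison of arguments.}
Let $\psi_s(t)$ be the continuous argument of $\Phi_s(\ii t)$ on $[0,T]$ with $\psi_s(0)=0$. By Step 4, at an internal state the ratio $\rho(t)=\Phi_{s_1}(\ii t)/\Phi_{s_0}(\ii t)$ is continuous and avoids $(-\infty,0]$. Hence \eqref{eq:add} gives
\[
\psi_{s_1}=\psi_{s_0}+\Arg\rho,\qquad \psi_s=\psi_{s_0}+\Arg(1+\rho).
\]
Now $\Arg(1+\rho)$ lies strictly between $0$ and $\Arg\rho$, unless both vanish. So $\psi_s(T)$ lies between $\psi_{s_0}(T)$ and $\psi_{s_1}(T)$, strictly if these two differ.

At a leaf, the components not containing the root contribute positive factors. By \eqref{eq:leaf} the component of the root contains no vertex of $V\setminus A$, so its fields are $0$ or $\ii t$. The value $\ii t$ occurs exactly when the leaf is open. Lemma \ref{lem:LY}(b) gives $\psi_s(T)\ge0$ at every leaf, and $\psi_s(T)>0$ at open leaves. By induction up the tree, $\psi_{\rm init}(T)\ge0$, with strict inequality if some leaf is open.

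Let $\psi_G$ and $\psi_H$ be the continuous arguments of $Z^x_G(\ii t)$ and $Z^o_H(\ii t)$. Since $Z^o_H(-\ii t)$ is the complex conjugate of $Z^o_H(\ii t)$, \eqref{eq:init} gives $\psi_{\rm init}=\psi_G-\psi_H$. By Lemma \ref{lem:LY}(c) we conclude that $\psi_G(T)\ge\psi_H(T)=\pi/2$, and so $t_G\le T$. If some leaf is open, we get $\psi_G(T)>\pi/2$, which is incompatible with the assumption $t_G\ge T$. In that case, therefore, $t_G<T$.
\end{proof}

\subsection{Proofs of Results in Section \ref{sec:degree}}

\subsubsection{Proof of Theorems \ref{thm:real} and \ref{thm:zero}}\label{sec:scheme}

Condition \eqref{eq:degree} passes to components. The quantities $m_i$ and $\chi_i$ depend only on the component of $i$, and $t(\beta,\bQ)$ is the minimum of the first zeros of the components. So we may assume that $\bQ$ is connected. Both magnetizations vanish at $\mu=0$, so we may also take $\mu>0$. Let $G=([n],\beta\bQ)$ with root $x=i$, and let $H=(V,\beta\bK_{d+1})$ with any root $o$.

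Suppose first that all entries of $\bQ$ are multiples of $1/L$ for some integer $L\ge1$, and put $\delta=\beta/L$. We build a pairing scheme in \emph{stages}, one for each vertex $u$ of $A$, in the order in which the vertices enter $A$. Every move in the stage of $u$ has the form $(u,v,w,\delta)$.

Write $r=|V\setminus A|$, and $n_w=J^s_{\varphi(u)w}/\delta$ for $w\notin\varphi(A)$; these integers change as the stage goes on. The stage consists of rounds $\ell=L,L-1,\ldots,1$. We show that at the start of round $\ell$,
\begin{equation}\label{eq:inv}
I^s_{uv}=\ell\delta\quad\text{for all }v\in V\setminus A,\qquad \sum_{w\notin\varphi(A)}\min\{n_w,\ell\}\ge r\ell .
\end{equation}
When the stage begins, no pair $\{u,v\}$ with $v\notin A$ and no pair $\{\varphi(u),w\}$ with $w\notin\varphi(A)$ has been used. Indeed, every earlier move involves a vertex of $A$ other than $u$, and its image. Each vertex of $\varphi(A)\setminus\{\varphi(u)\}$ contributes at most $1$ to the sum in \eqref{eq:degree} at $\varphi(u)$. Hence
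\begin{equation}\label{eq:count}
\sum_{w\notin\varphi(A)}\min\{\bQ_{\varphi(u)w},1\}\ge d-(|A|-1)=r,
\end{equation}
which gives \eqref{eq:inv} for $\ell=L$.

Assume \eqref{eq:inv} for some $\ell\ge1$. Then at least $r$ of the $n_w$ are positive. Choose $r$ vertices $w$ with the largest values of $n_w$, match them bijectively with the vertices $v$ of $V\setminus A$, and make the $r$ moves $(u,v,w,\delta)$ in turn. They involve distinct vertices $v$ and distinct vertices $w$, so each is allowed whatever the earlier outcomes. Let $n'_w$ be the new values. Summing over all $w$ that were outside $\varphi(A)$ at the start of the round, we have
\[
\sum_w\min\{n'_w,\ell-1\}\ge r(\ell-1).
\]
This is clear if at least $r$ of the $n_w$ were at least $\ell$. Otherwise every $w$ with $n_w\ge\ell$ was chosen. In that case $\min\{n'_w,\ell-1\}$ equals $\min\{n_w,\ell\}-1$ for chosen $w$ and $\min\{n_w,\ell\}$ for the others, and the bound follows from \eqref{eq:inv}. Each success removes from this sum one term of size at most $\ell-1$, and it lowers $r$ by one. So \eqref{eq:inv} holds for $\ell-1$.

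After the last round $I^s_{uv}=0$ for all $v\notin A$, and this remains true later. Once every vertex of $A$ has had its stage, which takes at most $d+1$ stages, \eqref{eq:leaf} holds. We have built a pairing scheme, and Proposition \ref{prop:compare} gives the three inequalities.

For general $\bQ$, apply this to the matrices with entries $\lceil L\bQ_{jk}\rceil/L$. They satisfy \eqref{eq:degree} and converge to $\bQ$ as $L\to\infty$. The bounds on $m_i$ and $\chi_i$ pass to the limit. The first zeros of the approximations have a limit point $t_0\in[0,t(\beta,\bK_{d+1})]$. By continuity $Z(\beta,\bQ,\ii t_0)=0$, which forces $t_0>0$ and $t(\beta,\bQ)\le t_0$.

Finally, let $\bQ$ be the adjacency matrix of a connected graph other than $K_{d+1}$, and take $L=1$. As the minimum degree is at least $d$, the graph has more than $d+1$ vertices. Consider the leaf at which every move has succeeded. There $\varphi(A)$ has $d+1$ vertices, so some edge leaves it. Every edge used by a move has both ends in $\varphi(A)$, so this edge is unused and the leaf is open. Hence all three inequalities are strict. \qed

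\subsubsection{Proof of Corollary \ref{cor:free}}

By Theorem \ref{thm:real},
\[
\Delta'(\mu)=\frac1n\sum_{i=1}^n m_i(\beta,\bQ,\mu)-m(\beta,\bK_{d+1},\mu)\ge0 .
\]
As $\mu\to\infty$ the all-plus configuration dominates, so every $d$-regular graph has free energy per site $\mu+\beta d/2+o(1)$. In that case $\Delta(\mu)\to0$, and therefore $\Delta\le0$. \qed

\subsubsection{Proof of Theorem \ref{thm:mf}}

If $\bQ\in\mathcal{M}_d$, then $d\bQ$ satisfies \eqref{eq:degree}. Theorem \ref{thm:real} at inverse temperature $\beta/d$ shows that both infima are attained at $\bK_{d+1}/d\in\mathcal{M}_d$. What remains is the classical Curie--Weiss computation. Linearizing the square of the total spin by a Gaussian integral gives
\[
\frac{Z(\beta,\bK_{d+1}/d,\mu)}{Z(\beta,\bK_{d+1}/d,0)}=e^{-d\mu^2/(2\beta)}\,\E\,e^{d\mu Y/\beta},
\]
where $Y$ has density proportional to $e^{-df(y)}\cosh y$ and $f(y)=y^2/(2\beta)-\log\cosh y$. Let $\Lambda_d(h)$ be this ratio at $\mu=hd^{-a}$, with $a=1/2$, $3/4$ and $1$ in cases (a), (b) and (c). Then
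\begin{equation}\label{eq:Lambda}
m_*(\beta,d,hd^{-a})=\frac{d^{a}}{d+1}\,\frac{\Lambda_d'(h)}{\Lambda_d(h)},\qquad \chi_*(\beta,d)=\frac{d^{2a}}{d+1}\,\Lambda_d''(0).
\end{equation}

For $\beta<1$ we have $f(y)\ge(1-\beta)y^2/(2\beta)$, and the two sides are asymptotically equal as $y\to0$. Rescaling $y$ by $\sqrt d$, dominated convergence gives $\Lambda_d(h)\to\exp\big(h^2/(2(1-\beta))\big)$.

For $\beta=1$ we have $f(y)\sim y^4/12$ as $y\to0$, and $f(y)\ge c\min\{y^2,y^4\}$ for some $c>0$. Rescaling $y$ by $d^{1/4}$, dominated convergence gives
\[
\Lambda_d(h)\to\frac{\int_{\mathbb R} e^{hy-y^4/12}\,dy}{\int_{\mathbb R} e^{-y^4/12}\,dy}.
\]
The second derivative of this limit at $0$ is $\sqrt{12}\,\Gamma(3/4)/\Gamma(1/4)$.

For $\beta>1$ the even function $f$ grows quadratically and is minimized exactly at $\pm\beta m_\beta$. Laplace's method gives $\Lambda_d(h)\to\cosh(hm_\beta)$.

In each case the convergence is locally uniform in $h\in\mathbb{C}$. The derivatives therefore converge too, and \eqref{eq:Lambda} yields the theorem. \qed

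\subsection{Proof of Theorem \ref{thm:bip}}

We follow Section \ref{sec:scheme} with $H=(V_1\cup V_2,\beta\bK_{d_2,d_1})$, keeping $\varphi(A\cap V_k)\subset W_k$ for $k=1,2$. This holds initially by the choice of $i$ and $o$. Consider the stage of a vertex $u\in V_1$; the case $u\in V_2$ is symmetric. The vertex $u$ is coupled only to $V_2$, and $\varphi(u)$ only to $W_2$. So we replace $V\setminus A$ by $V_2\setminus A$, put $r=|V_2\setminus A|$, and let $w$ range over $W_2\setminus\varphi(A)$. By \eqref{eq:bidegree}, inequality \eqref{eq:count} becomes
\[
\sum_{w\in W_2\setminus\varphi(A)}\min\{\bQ_{\varphi(u)w},1\}\ge d_1-|A\cap V_2|=r .
\]
The rounds and the passage to general $\bQ$ are unchanged, and Proposition \ref{prop:compare} gives the three inequalities.

For a graph, take $L=1$ and consider again the leaf at which every move has succeeded. There $A=V_1\cup V_2$, so $\varphi(A)$ has $d_2$ vertices in $W_1$ and $d_1$ in $W_2$. If $\varphi(A)$ is the whole component of $i$, then \eqref{eq:bidegree} forces that component to be $K_{d_2,d_1}$. Otherwise an unused edge leaves $\varphi(A)$, the leaf is open, and the inequalities are strict. \qed

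\subsection{General Technical Lemmas}\label{sec:lemmas}

We use two published results. The first is the multivariate Lee--Yang theorem \cite{LY,Ruelle}: if $a_{jk}=a_{kj}\in[-1,1]$ for distinct $j,k$ in a finite set $U$, then
\[
\Xi_U(\zeta):=\sum_{S\subset U}\ \prod_{j\in S}\zeta_j\prod_{j\in S,\,k\in U\setminus S}a_{jk}\ \neq\ 0\qquad\text{whenever }|\zeta_j|<1\text{ for all }j .
\]
The second is due to Camia, Jiang and Newman \cite[Theorem 2]{CJN}: the first zero $t_G$ of a ferromagnet is nonincreasing in each coupling $J_{ww'}\in[0,\infty)$.

Part (a) of the next lemma is a standard boundary form of the Lee--Yang theorem. We give the proof, which follows \cite[Lemma 2.5]{Watanabe}, because we need it for $b_{jk}>1$ as well.

\begin{lemma}\label{lem:LY}
\leavevmode
\begin{enumerate}
\item[(a)] The pinned sum \eqref{eq:pinned} of a connected extended ferromagnet is nonzero whenever all the fields are purely imaginary.
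\item[(b)] Give such a system the field $\ii t$ on a set $U_0\subset U$ and the field $0$ elsewhere. The continuous argument of its pinned sum is strictly increasing in $t$ if $U_0$ is nonempty, and constant otherwise.
\item[(c)] Let $G$ be a connected ferromagnet and $x$ any vertex. The continuous argument $\psi_G(t)$ of $Z^x_G(\ii t)$, with $\psi_G(0)=0$, is strictly increasing. Moreover $\psi_G(t_G)=\pi/2$ and $t_G\le\pi/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_{jk}=(1-b_{jk})/(1+b_{jk})\in(-1,1]$ and $\zeta_j=e^{-2z_j}$. Then $|a_{jk}|<1$ exactly when $b_{jk}>0$. Taking $S=\{j:\sigma_j=-1\}$ shows that the pinned sum is a nonzero multiple of $\Xi_U(\zeta)$ with $\zeta_r$ replaced by $0$.

We prove by induction on $|U|$ that for connected $U$ we have $\Xi_U(\zeta)\ne0$ if all $|\zeta_j|\le1$ and $|\zeta_p|<1$ for some $p$. This implies (a). Write $\Xi_U=B+\zeta_pC$ with $B$ and $C$ free of $\zeta_p$. Here $B$ is $\Xi_{U\setminus\{p\}}$ evaluated at the variables $a_{jp}\zeta_j$, and it factors over the components of $U\setminus\{p\}$ (it equals $1$ if $U=\{p\}$). Each component contains a neighbour $j$ of $p$, for which $|a_{jp}\zeta_j|<1$. So $B\neq0$ by induction. The Lee--Yang theorem gives $|C|\le|B|$ when the other variables lie in the open unit disc, and by continuity when they lie in the closed disc. Hence $B+\zeta_pC\ne0$.

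For (b), let $\langle\sigma_j\rangle$ be the pinned sum with $\sigma_j$ inserted, divided by the pinned sum. The derivative of the argument is $\sum_{j\in U_0}\re\langle\sigma_j\rangle$, and $\langle\sigma_r\rangle=1$. For $j\ne r$, set $\zeta_r=0$ and write $\Xi_U=B'+\zeta_jC'$. By the previous paragraph this is nonzero for all $|\zeta_j|\le1$, so $|C'|<|B'|$. It follows that $\langle\sigma_j\rangle=(B'-\zeta_jC')/(B'+\zeta_jC')$ has positive real part.

For (c), take $U_0=W$. The term of the root alone gives $\psi_G'\ge1$. The claims now follow from $Z_G(\ii t)=2\re Z^x_G(\ii t)=2|Z^x_G(\ii t)|\cos\psi_G(t)$.
\end{proof}

\begin{lemma}\label{lem:strict}
If $G=(W,J)$ is a connected ferromagnet and $U\subsetneq W$, then $Z_{G[U]}(\ii t)>0$ for all $t\in[0,t_G]$.
\end{lemma}

\begin{proof}
Partition functions factor over components, so we may assume that $G[U]$ is nonempty and connected. Put $T=t_{G[U]}$; we must show that $t_G<T$. Choose $u\in U$ and $w\notin U$ with $J_{uw}>0$, and let $G'$ be $G[U]$ together with the vertex $w$ and the single coupling $J_{uw}$. Summing over the spin at $w$ and using $Z_{G[U]}(\ii T)=0$, we find
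\[
Z_{G'}(\ii T)=-4\sinh(J_{uw})\,\sin(T)\,\im Z^u_{G[U]}(\ii T).
\]
By Lemma \ref{lem:LY}(c), $0<T\le\pi/2$ and $Z^u_{G[U]}(\ii T)$ has argument $\pi/2$. Thus $Z_{G'}(\ii T)<0$, and so $t_{G'}<T$. Setting to zero all couplings of $G$ outside $G'$ gives a ferromagnet whose partition function has $Z_{G'}$ as a factor. By \cite{CJN}, $t_G\le t_{G'}<T$.
\end{proof}

\end{document}
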